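# Empty-interval method without solvability constraints for one-dimensional models with a weak input of particles

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider single-species reaction-diffusion models with nearest-neighbour reactions on a finite ring. The generalized empty-interval method solves them when their twelve rates obey five constraints. We prove that, for a weak input of particles and sufficiently slow creation and death processes, its solution survives the removal of all five constraints. The multi-interval string functions stay within an explicit error of the closed solution at all times, and the stationary density follows the Airy law with a universal amplitude.

We then treat the reversible diffusion-coagulation model with input rate $\delta$ and an arbitrary coagulation rate $K$, in units of the hopping rate. The Bessel-function solution holds with the branching rate divided by $K$, up to a relative error $O(\delta^{1/6})$ that is uniform in the branching rate. Without branching we bound the error from both sides. The Airy law is asymptotically exact if and only if $K^3/\delta\to\infty$, and the mean-field rate equation is asymptotically exact if $K^3/\delta\to0$.

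## I. Introduction

In one dimension, particles that react in pairs become strongly anticorrelated, and rate equations fail. A standard example is a chain on which particles diffuse, coagulate or annihilate, and are injected at a small rate $\delta$. The rate equation predicts a stationary density of order $\delta^{1/2}$. The exact solutions of Rácz [1] and of Doering and ben-Avraham [2] give $\delta^{1/3}$, with an amplitude expressed through the Airy function. We call this the *Airy law*.

Such solutions rest on a closed equation for a single interval. Peschel, Rittenberg and Schultze [3] found the five constraints under which the empty-interval equation closes, and obtained its spectrum. Mobilia and Bares [4] worked with the string $\langle\prod_j(a-bn_j)\rangle$ and solved its equation on a finite ring in terms of Bessel functions. Later work classified the solvable families [5], treated lattice models with sources [6], and established a Pfaffian structure in free-fermion cases [7]. In all these models the rates are tuned. In particular, the rate of the pair reaction is tied to the hopping rate.

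For untuned rates, the available results are of four kinds. (i) Simulations show a crossover between the two exponents as the reaction probability is lowered [8]. (ii) Approximate closures of the interval equation have been proposed [9,10]. That of Zhong and ben-Avraham [10] is the closest earlier work: it treats a finite coagulation rate, with branching and with input, and anticipates the diffusion-limited and reaction-limited regimes. (iii) Universality has been argued from the renormalization group [11] and, for a source at the boundary, with the help of numerics [12]. (iv) Rigorous scaling limits are known for weak perturbations of the voter model [13], whereas an untuned reaction rate is a perturbation of order one. We know of no proof of the Airy law for untuned rates.

Our aim is to remove the constraints from the solution of Ref. [4] and to control the resulting error. The term that prevents closure is kept exactly. It is supported on pairs of adjacent particles, and such pairs are rare because they cannot be destroyed faster than particles are supplied. We also use two standard tools, duality with a set-valued process [14] and entropy production [15].

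Section II fixes the notation. In Section III we derive the equation of the string function for arbitrary rates, and in Section IV we recall the closed solution and estimate its Green function. Section V treats the twelve-rate model and Section VI the reversible diffusion-coagulation model with input. Section VII determines where the Airy law ceases to hold. We conclude in Section VIII.

## II. The formalism

The lattice is a ring of $L$ sites, with occupation numbers $n_j\in\{0,1\}$. On each bond $(j,j+1)$ the state $ab$ turns into $a'b'$ with rate $\Gamma_{ab}^{a'b'}$. We impose no relation among these twelve rates and no left-right symmetry.

The five *fast* rates describe hopping, coagulation and annihilation:

$$
d_+=\Gamma_{10}^{01},\quad d_-=\Gamma_{01}^{10},\quad k_+=\Gamma_{11}^{01},\quad k_-=\Gamma_{11}^{10},\quad h=\Gamma_{11}^{00}. \tag{1}
$$

We assume that the particles hop and react. The unit of time is fixed by $d_++d_-=1$, and the total reaction rate is $K=k_++k_-+h>0$.

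The seven *slow* rates describe input, pair creation, branching and death. Their sum is denoted by $w$. We set

$$
\theta=-\frac hK,\qquad r=1-\theta,\qquad
\delta=r\left(\Gamma_{00}^{10}+\Gamma_{00}^{01}\right)+(1-\theta^2)\Gamma_{00}^{11},\qquad \ell=\delta^{-1/3}. \tag{2}
$$

Thus $1\le r\le2$ and $\delta\le 2w$. Throughout, $\delta>0$ and $L\ge\ell\ge3$. The letters $C$ and $c$ denote positive constants that may change from line to line. They are numerical unless a dependence is stated.

We write $\Lambda$ for the generator acting on observables, so that $d\langle O\rangle/dt=\langle\Lambda O\rangle$. All states are translation invariant, and we put $\rho=\langle n_1\rangle$ and $P=\langle n_1n_2\rangle$. A slow process creates at most two particles, and a pair reaction removes at least one. Hence

$$
KP(t)\le 2w-\rho'(t). \tag{3}
$$

## III. The string function

For any set $A$ of sites we define

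$$
u_j=1-rn_j,\qquad U_A=\prod_{j\in A}u_j,\qquad S_A=\langle U_A\rangle . \tag{4}
$$

Since $u_j\in\{1,\theta\}$, we have $|U_A|\le1$. When $A$ is an arc of $n$ sites we write $S_n$. This is the string function of Ref. [4] with $a=1$ and $b=r$.

Let $N(A)$ be the number of maximal arcs of $A$, with $N=0$ for the empty set and the full ring. Then $A$ has $2N(A)$ boundary bonds and $|A|-N(A)$ interior bonds.

Let $\Lambda^f$ be the fast part of the generator on the bond $(j,j+1)$. Evaluation on the four states of the bond gives

$$
\begin{aligned}
\Lambda^f(u_ju_{j+1})&=0,\\
\Lambda^fu_j&=d_+(1-u_j)+d_-(u_ju_{j+1}-u_j)+g_+n_jn_{j+1},\\
\Lambda^fu_{j+1}&=d_-(1-u_{j+1})+d_+(u_ju_{j+1}-u_{j+1})+g_-n_jn_{j+1},
\end{aligned} \tag{5}
$$

where $g_\pm=r(k_\pm+h-d_\pm+\theta d_\mp)$. In the first line only the state $11$ can contribute, and it gives $(1-\theta)(K\theta+h)=0$. This is the reason for our choice of $\theta$. Note that $|g_+|+|g_-|\le4(K+1)$.

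The terms of (5) that do not contain $g_\pm$ shorten or lengthen an arc. We therefore introduce an auxiliary Markov process $A_t$ on sets, depending on a parameter $v\ge0$:

- If $j\in A$ and $j+1\notin A$, then $j$ leaves with rate $d_+$ and $j+1$ joins with rate $d_-+v/2$.
- If $j\notin A$ and $j+1\in A$, then $j+1$ leaves with rate $d_-$ and $j$ joins with rate $d_++v/2$.

Its generator is denoted by $\Omega$. The size $|A_t|$ decreases with rate $N(A_t)$ and increases with rate $(1+v)N(A_t)$. The number $N(A_t)$ never increases.

For arbitrary rates we write the equation of motion as

$$
\frac{dS_A}{dt}=(\Omega-\delta|A|)S_A+R_A(t), \tag{6}
$$

which defines the remainder $R_A$. We take $v=0$ for the moment and bound $R_A$.

By (5), the fast rates contribute at most $4(K+1)N(A)P$. On each boundary bond the slow rates contribute at most $2w$.

On an interior bond, the slow generator applied to $u_ju_{j+1}$ equals $-\delta$ in the state $00$, by (2). In every state it therefore differs from $-\delta u_ju_{j+1}$ by at most $4w(n_j+n_{j+1})$. Finally, replacing the number of interior bonds by $|A|$ costs at most $\delta N(A)\le2wN(A)$. Altogether,

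$$
|R_A|\le N(A)\left[4(K+1)P+6w\right]+8w|A|\rho\qquad(v=0). \tag{7}
$$

Let $\mathbb E_A$ denote the average over the auxiliary process started from $A$, and let

$$
W_t=\exp\Big(-\delta\int_0^t|A_s|\,ds\Big).
$$

This is the probability of surviving when the process is killed with rate $\delta|A|$. For any function $f$ on sets, the Feynman–Kac formula reads

$$
\mathbb E_A[W_tf(A_t)]-f(A)=\int_0^t\mathbb E_A\big[W_s\,\big((\Omega-\delta|\cdot|)f\big)(A_s)\big]\,ds. \tag{8}
$$

We denote by $\bar S_A(t)=\mathbb E_A[W_tS_{A_t}(0)]$ the solution of the *closed equation*, that is, of (6) without $R_A$ and with the same initial data. Since $W_t\le e^{-\delta t}$ as long as $A_t\neq\emptyset$, it converges to $\bar S_A=\mathbb E_AW_\infty$. Taking $f=1$ in (8) gives

$$
\delta\int_0^\infty\mathbb E_A\big[W_s|A_s|\big]\,ds=1-\bar S_A . \tag{9}
$$

Variation of constants in (6) gives the exact relation

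$$
S_A(t)-\bar S_A(t)=\int_0^t\mathbb E_A\big[W_sR_{A_s}(t-s)\big]\,ds . \tag{10}
$$

In a stationary state we may let $t\to\infty$ in (10).

## IV. Solution of the closed equation of motion

For arcs, with $\beta=1+v$, the closed equation is

$$
\frac{d\bar S_n}{dt}=\bar S_{n-1}+\beta\bar S_{n+1}-(1+\beta+\delta n)\bar S_n,\qquad 1\le n<L, \tag{11}
$$

with $\bar S_0=1$ and $d\bar S_L/dt=-\delta L\bar S_L$. This is the equation solved in Ref. [4]. Its stationary solution is

$$
\bar S_n=\beta^{-n/2}\,
\frac{J_{L+\nu}Y_{n+\nu}-Y_{L+\nu}J_{n+\nu}}{J_{L+\nu}Y_{\nu}-Y_{L+\nu}J_{\nu}},
\qquad \nu=\frac{1+\beta}{\delta}, \tag{12}
$$

where all Bessel functions have the argument $2\sqrt\beta/\delta$. We put $\bar\rho=1-\bar S_1$. Four estimates will be needed.

**(a) The size of $\bar\rho$.** The length of an arc performs a random walk, which reaches $0$ from $n$ with probability at most $\beta^{-n}$. Hence $\bar S_n\le\beta^{-n}$.

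The differences $D_n=\bar S_n-\bar S_{n+1}$ satisfy $D_{n-1}=\beta D_n+\delta n\bar S_n$, with $D_{L-1}=\bar S_{L-1}\ge0$. They are therefore nonnegative and nonincreasing, and their sum is $1$. Summing the recursion up to $M=\lceil\ell\rceil-1$ gives

$$
\bar\rho=D_M+v\sum_{n=1}^MD_n+\delta\sum_{n=1}^Mn\bar S_n .
$$

The three terms are at most $1/\ell$, $v$ and $1/\ell$. If $\bar\rho<1/(2\ell)$, then $\bar S_n\ge1-n\bar\rho\ge1/2$ for $n\le M$, and the last term is at least $1/(8\ell)$. Thus, in all cases,

$$
\frac1{8\ell}\le\bar\rho\le v+\frac2\ell . \tag{13}
$$

**(b) The Green function.** For $1\le m,n<L$, let $G(m,n)$ be the mean time spent at length $n$ by the killed process started from an arc of length $m$. Put $\tau_m=\sum_{n<L}G(m,n)$.

The matrix of (11) is symmetric with respect to the weights $\beta^n$, so $\beta^mG(m,n)=\beta^nG(n,m)$. Moreover, $\bar S_n=G(n,1)$.

From length $n+1$ the process returns alive to $n$ with probability at most $\bar S_1$. Indeed, compared with the walk started from $1$, it is killed faster and is closer to the absorbing length $L$. The length $n$ is therefore left for good with rate at least $\beta\bar\rho$. Since $G(m,n)\le G(n,n)$, we obtain

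$$
G(1,n)=\beta^{n-1}\bar S_n\le1,\qquad G(m,n)\le1/\bar\rho . \tag{14}
$$

By (9), $\delta\sum_nnG(m,n)\le1-\bar S_m$. Splitting the sum defining $\tau_m$ at a real number $M>0$ gives $\tau_1\le M+\bar\rho/(\delta M)$ and $\tau_m\le M/\bar\rho+1/(\delta M)$. The best choices of $M$ yield

$$
\tau_1\le2\sqrt{\bar\rho/\delta},\qquad \tau_m\le\frac{2}{\sqrt{\delta\bar\rho}} . \tag{15}
$$

For $v=0$ we thus have $\tau_1\le3\ell$ and $\tau_m\le6\ell^2$.

**(c) Several arcs, for $v=0$.** The function $F_A(s)=\mathbb E_A[W_sN(A_s)]$ is nonincreasing. Let $M=\lceil\ell\rceil$, and let $f=x(2M-x)/2$ with $x=\min(|A|,M)$.

We have $\Omega f=-N$ when $|A|<M$, and $\Omega f\le0$ otherwise. By (8), the sets with $|A_s|<M$ contribute at most $M^2/2$ to $\int F_A$. By (9), the others contribute at most $N(A)/(\delta M)$. Hence

$$
\int_0^\infty F_A(s)\,ds\le3N(A)\ell^2 . \tag{16}
$$

**(d) The Airy limit.** Let $L\ge\ell^2$ and $v=y/\ell$, with $y$ bounded. The function

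$$
\phi(x)=e^{-yx/2}\,\frac{\mathrm{Ai}(x+y^2/4)}{\mathrm{Ai}(y^2/4)}
$$

solves $\phi''+y\phi'=x\phi$ and has bounded derivatives for $x\ge0$. Thus $\phi(n/\ell)$ satisfies the stationary form of (11) up to $O(\ell^{-4}+y\ell^{-3})$.

The difference $\bar S_m-\phi(m/\ell)$ is at most $\tau_m$ times this error, plus the boundary value $\phi(L/\ell)=O(\ell^{-3})$. Using also $\phi''(0)=-y\phi'(0)$, we get

$$
\bar S_n=\phi(n/\ell)+O(\ell^{-1}),\qquad
\bar\rho=\frac{\psi(y)}{\ell}+O(\ell^{-3}+y\ell^{-2}), \tag{17}
$$

where

$$
\psi(y)=\frac y2-\frac{\mathrm{Ai}'(y^2/4)}{\mathrm{Ai}(y^2/4)},\qquad
\kappa\equiv\psi(0)=\frac{3^{1/3}\,\Gamma(2/3)}{\Gamma(1/3)}=0.7290\ldots \tag{18}
$$

These are the known continuum expressions [2,5].

## V. The general model with twelve independent rates

In this section $v=0$. The accuracy of the closed equation is governed by one parameter,

$$
\varepsilon=\Big(1+\frac1K\Big)\,w\,\delta^{-2/3}. \tag{19}
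$$

We assume that $\varepsilon\le1/32$. Note that $1/\ell=\delta\ell^2\le2w\ell^2$.

Let $\rho^*(t)=\max_{s\le t}\rho(s)$. Inserting (7) into (10) and using (9), we find

$$
|S_A(t)-\bar S_A(t)|\le4(K+1)\int_0^tF_A(s)P(t-s)\,ds+6w\int_0^\infty F_A+\frac{8w}{\delta}(1-\bar S_A)\,\rho^*(t). \tag{20}
$$

To eliminate $P$ we use (3) and integrate by parts:

$$
-\int_0^tF_A(s)\rho'(t-s)\,ds=F_A(t)\rho(0)-F_A(0)\rho(t)-\int_0^tF_A'(s)\rho(t-s)\,ds .
$$

Since $F_A'\le0$ and $F_A(0)=N(A)$, it follows that

$$
K\int_0^tF_A(s)P(t-s)\,ds\le2w\int_0^\infty F_A+N(A)\left[\rho^*(t)-\rho(t)\right]. \tag{21}
$$

We first bound the density. For a single site, $S_1=1-r\rho$, $\int F_A=\tau_1\le3\ell$ and $(1-\bar S_1)/\delta\le2\ell^2$. Furthermore, $1-U_A\le r\sum_{j\in A}n_j$, and $|A_t|$ is a martingale. Hence

$$
1-\bar S_1(t)\le(1-\mathbb E_1W_t)+r\rho(0)\,\mathbb E_1|A_t|\le\bar\rho+r\rho(0).
$$

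At a time when $\rho(t)=\rho^*(t)$, the bracket in (21) vanishes, and (20) gives

$$
r\rho(t)\le\bar\rho+r\rho(0)+C\varepsilon/\ell+16\varepsilon\rho(t).
$$

Consequently $\rho(t)\le2\rho(0)+C/\ell$ at all times.

If $\rho(0)\le C_0/\ell$, we therefore have $\rho^*\le C/\ell\le Cw\ell^2$. By (16) and (21), every term of (20) is then at most $C\varepsilon N(A)$, provided that $N(A)\ge1$.

For the density itself we need an estimate that is smaller by a factor $\ell$. By (3), the integral of $P$ over any time window of length at most $\ell^2$ is at most $(2w\ell^2+\rho^*)/K\le Cw\ell^2/K$. Averaging (20) for a single site over a window of length $\ell^2$ then gives the bound $C\varepsilon/\ell$.

In a stationary state $P\le2w/K$, and (20) holds with $t=\infty$ and $\rho^*=\rho$. For a single site it reads $|r\rho-\bar\rho|\le C\varepsilon/\ell+16\varepsilon\rho$. This implies $\rho\le C/\ell$, and the same estimates follow without any time average. We have proved the following.

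*Let the twelve rates be arbitrary, with $\varepsilon\le1/32$, and let $A$ be any set other than the full ring. In every translation-invariant stationary state,*

$$
|S_A-\bar S_A|\le C\varepsilon N(A),\qquad
\Big|\frac{r\rho}{\bar\rho}-1\Big|\le C\varepsilon . \tag{22}
$$

*For every translation-invariant initial state with $\rho(0)\le C_0\delta^{1/3}$, and for all $t,t_0\ge0$,*

$$
|S_A(t)-\bar S_A(t)|\le C\varepsilon N(A),\qquad
\frac1{\ell^2}\int_{t_0}^{t_0+\ell^2}|S_1(s)-\bar S_1(s)|\,ds\le\frac{C\varepsilon}{\ell}. \tag{23}
$$

*The constant is numerical in (22) and depends only on $C_0$ in (23).*

For $L\ge\ell^2$, combining (22) with (17) gives the Airy law for untuned rates:

$$
\rho=\frac{\kappa\,\delta^{1/3}}{1+h/K}\,\big[1+O(\varepsilon)\big],\qquad
S_n=\frac{\mathrm{Ai}(n\delta^{1/3})}{\mathrm{Ai}(0)}+O(\varepsilon). \tag{24}
$$

Three comments are useful.

(i) If $K$ is fixed and all slow rates are $O(\delta)$, then $\varepsilon=O(\delta^{1/3})$. This covers the weak-input limit of the model with coagulation, annihilation, branching and input considered in Sec. VII of Ref. [4], now without relations among its rates. It also covers biased hopping.

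(ii) At fixed $K$, the condition $\varepsilon\to0$ means $w=o(\delta^{2/3})$, and this exponent cannot be lowered. Suppose that the only slow processes are single-particle input and death, with $\Gamma_{10}^{00}=\Gamma_{01}^{00}=e\le K/2$. The particle balance gives $\rho'\le\delta-2e\rho$. The stationary density is then $o(\delta^{1/3})$ as soon as $e\gg\delta^{2/3}$.

(iii) The bound (23) is uniform in time. The time-dependent solution of Ref. [4] therefore describes the whole relaxation of the untuned model, to accuracy $O(\varepsilon)$.

## VI. The reversible diffusion-coagulation model with input and an arbitrary coagulation rate

Branching changes the Airy law when its rate is of order $\delta^{1/3}$, which lies outside the range of Section V. We now treat it for the model

$$
d_\pm=\frac12,\qquad k_\pm=\frac K2,\qquad
\Gamma_{00}^{10}=\Gamma_{00}^{01}=\frac\delta2,\qquad
\Gamma_{10}^{11}=\Gamma_{01}^{11}=\frac{\delta+\sigma}2, \tag{25}
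$$

with $\sigma\ge0$ and all other rates zero. An empty site $j$ is filled with rate $\delta+\sigma(n_{j-1}+n_{j+1})/2$. Here $r=1$, so $S_A$ is the probability that $A$ is empty. Ref. [4] solves this model for $K=1$.

The dynamics is irreducible on the nonempty configurations, and the empty configuration is transient. The stationary state $\mu$ is therefore unique and invariant under translations and reflections.

The input multiplies $U_A$ by exactly $-\delta|A|$. Consider a boundary bond with $j\in A$ and $j'\notin A$. Branching across it contributes $-\frac\sigma2n_{j'}U_A$, while the $v$-dependent part of $\Omega$ contributes $-\frac v2n_{j'}U_A$. Since $g_\pm=(K-1)/2$, the choice

$$
v=\sigma/K
$$

gives

$$
R_A=\frac{K-1}{2K}\sum_{(j,j')}\Big\langle U_{A\setminus j}\;n_{j'}\big[Kn_j-\sigma(1-n_j)\big]\Big\rangle , \tag{26}
$$

where the sum runs over the boundary bonds. The bracket measures the violation of detailed balance between coagulation and branching.

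Let $Q_n$ be the stationary probability of the pattern $0^{n-1}11$, and let $T_n=S_n-S_{n+1}$ be that of $0^n1$. Then (10) becomes

$$
S_m-\bar S_m=\Big(1-\frac1K\Big)\sum_{n=1}^{L-1}G(m,n)\,(KQ_n-\sigma T_n). \tag{27}
$$

We need two bounds on the last factor. The particle balance is $KP=\delta(1-\rho)+\sigma(\rho-P)$. Since $Q_n\le P$ and $T_n\le\rho$, it gives

$$
|KQ_n-\sigma T_n|\le\delta+\sigma\rho . \tag{28}
$$

The second bound, for $v>0$, comes from entropy production. For a configuration $\eta$ with $|\eta|$ particles, set $f(\eta)=\mu(\eta)v^{-|\eta|}$. Stationarity implies $\langle\Lambda\log f\rangle=0$.

Hopping, coagulation and branching obey detailed balance, bond by bond, with respect to the weights $v^{|\eta|}$. Two mutually reverse transitions with stationary currents $X$ and $Y$ thus contribute to $\langle\Lambda\log f\rangle$ the amount

$$
-(X-Y)\log(X/Y)\le-4\big(\sqrt X-\sqrt Y\big)^2 .
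$$

Let $\eta^j$ be $\eta$ with a particle added at $j$. Using $\log x\le x$, the contribution of the input is

$$
\delta\sum_\eta\sum_{j:\,n_j=0}\mu(\eta)\log\frac{\mu(\eta^j)}{v\,\mu(\eta)}\le\frac{\delta L\rho}{v}.
$$

We discard the hopping terms, which are nonpositive. The $2L$ oriented bonds $(j,j')$ give equal contributions, so that

$$
\mathcal D\equiv\sum_\zeta\Big(\sqrt{K\mu(\zeta,11)}-\sqrt{\sigma\mu(\zeta,01)}\Big)^2\le\frac{\delta\rho}{4v}. \tag{29}
$$

Here $\zeta$ is the configuration outside the two sites $j$ and $j'$.

Now restrict $\zeta$ to be empty on the $n-1$ sites that precede $j$, and use

$$
|X-Y|\le\big(\sqrt X-\sqrt Y\big)^2+2\sqrt Y\,\big|\sqrt X-\sqrt Y\big| .
$$

The Cauchy–Schwarz inequality gives

$$
|KQ_n-\sigma T_n|\le\mathcal D+2\sqrt{\sigma T_n\mathcal D}\le\frac{\delta\rho}{4v}+\sqrt{K\delta\rho\,T_n}. \tag{30}
$$

In the rest of this section the constants may depend on $K$, and $\delta$ is small. We distinguish two cases.

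**(a) $v\le\delta^{1/2}$.** By (13) and (15), $\bar\rho$ is of order $1/\ell$, $\tau_1\le C\ell$ and $\tau_m\le C\ell^2$. Equations (27) and (28) give

$$
|\rho-\bar\rho|\le C(\delta+\delta^{1/2}\rho)\,\ell\le C\delta^{1/6}(\rho+\bar\rho).
$$

Hence $\rho\le2\bar\rho$, and then $|S_m-\bar S_m|\le C\delta^{5/6}\ell^2=C\delta^{1/6}$.

**(b) $v>\delta^{1/2}$.** In this case (13) implies

$$
\frac{\sqrt{\delta\bar\rho}}{v}\le C\delta^{1/6},\qquad
\Big(\frac{\delta}{\bar\rho}\Big)^{1/4}\le C\delta^{1/6}.
$$

Since $\sum_nT_n\le1$, the Cauchy–Schwarz inequality and (14) give

$$
\sum_nG(1,n)\sqrt{T_n}\le\sqrt{\tau_1},\qquad
\sum_nG(m,n)\sqrt{T_n}\le\sqrt{\tau_m/\bar\rho}.
$$

Inserting (30) into (27) and using (15), we obtain

$$
|\rho-\bar\rho|\le C\Big[\rho\,\frac{\sqrt{\delta\bar\rho}}{v}+\sqrt{\rho\bar\rho}\,\Big(\frac\delta{\bar\rho}\Big)^{1/4}\Big]\le C\delta^{1/6}(\rho+\bar\rho).
$$

Again $\rho\le2\bar\rho$, and then

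$$
|S_m-\bar S_m|\le C\Big[\frac{\sqrt{\delta\bar\rho}}{v}+\Big(\frac\delta{\bar\rho}\Big)^{1/4}\Big]\le C\delta^{1/6}.
$$

The two cases together give the following result.

*Fix any $K>0$. As $\delta\to0$, uniformly in $\sigma\ge0$ and $L\ge\ell$, the stationary state of the model (25) satisfies*

$$
\rho=\bar\rho\,\big[1+O(\delta^{1/6})\big],\qquad \max_n|S_n-\bar S_n|=O(\delta^{1/6}), \tag{31}
$$

*where $\bar S_n$ is the Bessel solution (12) with $\beta=1+\sigma/K$.*

The coagulation rate thus enters at leading order only through the renormalized branching rate $\sigma/K$. The same ratio fixes the equilibrium density $\sigma/(\sigma+K)$ at $\delta=0$. For $L\ge\ell^2$ and bounded $\sigma\delta^{-1/3}$, Eqs. (17) and (31) give the scaling form

$$
\rho=\delta^{1/3}\,\psi\Big(\frac{\sigma}{K\delta^{1/3}}\Big)\big[1+O(\delta^{1/6})\big]. \tag{32}
$$

## VII. Range of validity of the Airy law and of the rate equation

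We now set $\sigma=0$ in (25) and allow $K$ to depend on $\delta$. All constants are again numerical. We take $L\ge\ell^2$ and $\ell$ sufficiently large.

By (14) and (27),

$$
\rho-\bar\rho=(1-K)\sum_{n=1}^{L-1}\bar S_nQ_n . \tag{33}
$$

Since $Q_n\le P\le\delta/K$ and $\sum_{n=1}^{L-1}\bar S_n=\tau_1\le3\ell$, the sum is at most $3/(K\ell^2)$.

To bound it from below, let $Z_n$ be the probability that the sites $1,\dots,n$ contain at least two particles. Thus $Z_0=Z_1=0$. Let $E$ be the event that the sites $1,\dots,n-1$ contain exactly one particle, and write $\mu(E,ab)$ for the probability of $E$ together with the state $ab$ on the bond $(n,n+1)$. Then

$$
Z_n-Z_{n-1}=\mu(E,10)+\mu(E,11),\qquad Z_{n+1}-Z_n=\mu(E,01)+Q_n .
$$

Each of the two boundary bonds contributes $\frac12[\mu(E,01)-\mu(E,10)-K\mu(E,11)]$ to $dZ_n/dt$. The input contributes a nonnegative amount.

Coagulation inside the window lowers $Z_n$ only when the window contains one adjacent pair and nothing else. This event has probability at most $\sum_{j<n}Q_j$. Stationarity therefore gives

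$$
\begin{aligned}
Z_{n+1}+Z_{n-1}-2Z_n&\le Q_n+(K-1)\mu(E,11)+K\sum_{j<n}Q_j\\
&\le Q_n+\delta+K\sum_{j<n}Q_j ,
\end{aligned} \tag{34}
$$

where we used $K\mu(E,11)\le KP\le\delta$.

Let $M=\lceil\ell\rceil$ and $\Sigma=\sum_{j<2M}Q_j$. Summing (34) twice, we find

$$
Z_{2M}\le2M\Sigma+2M^2(K\Sigma+\delta).
$$

On the other hand, $Z_{2M}\ge1-2S_M$, because the window contains at least two particles when neither half is empty. By (27), $S_M\le\bar S_M+\delta\tau_M\le\bar S_M+6/\ell$. By (17), $\bar S_M$ tends to $\mathrm{Ai}(1)/\mathrm{Ai}(0)=0.381\ldots$ Hence $Z_{2M}\ge1/5$ for large $\ell$.

Since $M^2\delta\to0$, it follows that $\Sigma\ge c/(\ell+K\ell^2)$. Finally, $\bar S_j\ge\bar S_{2M}\ge c$ for $j<2M$, again by (17). Inserting these bounds into (33), we arrive at the following statement.

*For all sufficiently small $\delta$ and every $K>0$ with $K\neq1$,*

$$
\frac{c}{1+K\delta^{-1/3}}\le\frac{\rho/\bar\rho-1}{1-K}\le\frac{C}{K\delta^{-1/3}} . \tag{35}
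$$

*Consequently, as $\delta\to0$, the ratio $\rho/(\kappa\delta^{1/3})$ tends to $1$ if and only if $K^3/\delta\to\infty$.*

Recall from (17) that $\bar\rho=\kappa\delta^{1/3}+O(\delta)$. For fixed $K\ne1$, the correction to the Airy law is therefore exactly of order $\delta^{2/3}$ and has the sign of $1-K$. For $K\le1/2$ and $\varepsilon\le1/32$, Eq. (35) also shows that the relative error $O(\varepsilon)$ in (24) is attained.

We turn to slow coagulation, $K\le1$. The mean-field density $p\in(0,1)$ is the solution of

$$
\delta(1-p)=Kp^2 .
$$

Expanding $n_jn_{j'}=(1-u_j)(1-u_{j'})$ in (26), we can absorb the remainder into the auxiliary process. This gives the exact equation

$$
\frac{dS_A}{dt}=(\widetilde\Omega-\delta|A|)S_A . \tag{36}
$$

On each boundary bond, $\widetilde\Omega$ removes $j$ with rate $K/2$, adds $j'$ with rate $K/2$, and replaces $j$ by $j'$ with rate $(1-K)/2$.

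Start this process from a single site, and define

$$
[f]=\delta\int_0^\infty\widetilde{\mathbb E}\,[W_sf(A_s)]\,ds .
$$

By (36), $\widetilde{\mathbb E}\,W_\infty=1-\rho$. Letting $t\to\infty$ in (8) thus gives

$$
\big[(\widetilde\Omega-\delta|A|)f\big]=\delta\big((1-\rho)f(\emptyset)-f(\{1\})\big). \tag{37}
$$

The choices $f=1$ and $f=|A|$ yield $[\,|A|\,]=\rho$ and $[\,|A|^2\,]=1$.

Let $c_m(A)$ be the number of sites $j$ such that $j$ and $j+m$ both belong to $A$. In particular, $c_1=|A|-N(A)$. With $z=1-p$ we have $K(z+z^{-1}-2)=\delta$, and so

$$
(\widetilde\Omega-\delta|A|)\,z^{|A|}=-\delta\,c_1z^{|A|}.
$$

Equation (37) then gives

$$
\rho-p=\big[\,c_1z^{|A|}\,\big],\qquad\text{whence}\qquad 0\le\rho-p\le[c_1]. \tag{38}
$$

It remains to bound $[c_1]$. The pair counts obey

$$
\widetilde\Omega c_1=c_2-c_1+K(|A|-c_1),\qquad
\widetilde\Omega c_m=c_{m+1}+c_{m-1}-2c_m\quad(2\le m\le L-2).
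$$

For $\Phi_M=\sum_{m=1}^M(M+1-m)c_m$ we therefore have

$$
\widetilde\Omega\Phi_M=c_{M+1}-c_1+KM(|A|-c_1).
$$

The function $\Phi_M$ vanishes on the empty set and on single sites. By (37), $[\widetilde\Omega\Phi_M]=\delta[\,|A|\Phi_M]\ge0$. Hence

$$
[c_1]\le[c_{M+1}]+KM\rho .
$$

We average this inequality over $M=0,\dots,M_0-1$, where $M_0<L/2$. Since $\sum_{m\le M_0}c_m\le|A|^2/2$, we get

$$
[c_1]\le\frac1{2M_0}+\frac{K(M_0-1)\rho}{2}.
$$

The choice $M_0=\lceil(K\rho)^{-1/2}\rceil$ gives $[c_1]\le\sqrt{K\rho}$. Because $\rho\ge p$, this choice is allowed when $L>2(Kp)^{-1/2}+2$. Solving $\rho\le p+\sqrt{K\rho}$ for $\rho$, we obtain our last result.

*For $K\le1$ and $L>2(Kp)^{-1/2}+2$,*

$$
p\le\rho\le p+\sqrt{Kp}+K . \tag{39}
$$

*In particular, $\rho/p\to1$ when $\delta\to0$ and $K^3/\delta\to0$.*

The last assertion follows from $1/p\le1+\sqrt{K/\delta}$, which gives $K/p\le K+(K^3/\delta)^{1/2}$. Together, (35) and (39) show that on a sufficiently large ring $\rho$ lies within constant factors of $\max(\delta^{1/3},p)$, for all $K\le1$ and small $\delta$.

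## VIII. Summary and conclusion

We have extended the string-function solution of Ref. [4] to models whose rates obey none of the solvability constraints. For the general nearest-neighbour model, the error in the string functions is controlled at all times by the single parameter (19), see (22) and (23). This proves the Airy law (24) for arbitrary hopping, coagulation and annihilation rates, provided that the remaining rates are $o(\delta^{2/3})$.

For the reversible diffusion-coagulation model with input, the Bessel solution holds asymptotically for every coagulation rate once the branching rate is renormalized, see (31). Without branching, the two-sided bound (35) gives a necessary and sufficient condition for the Airy law and the exact order of its first correction. The bound (39) proves the rate equation on the other side of the threshold $K\sim\delta^{1/3}$.

These results are estimates at weak input, and several questions remain open. We have not found the crossover function at $K\sim\delta^{1/3}$ or the coefficient of the $\delta^{2/3}$ correction. We do not claim that the exponent $1/6$ in (31) is optimal. The bound (23) does not determine the spectral gap of the untuned model. Finally, models without hopping, such as the branching-coagulation model with birth and death of Ref. [4], lie outside our analysis.
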